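\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsbar}{\overline{\varepsilon}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
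\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}
\begin{document}
\title{Ordinary lifts of Hilbert modular forms at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semisimple modular mod $l$ Galois representation of a totally real field has an ordinary cuspidal lift of weight two exactly when it is reducible at the places above $l$. There is no hypothesis on the image, and $l$ may be $2$. Under the Taylor--Wiles hypothesis we also construct, after a solvable base change, ordinary modular lifts of representations modulo any power of $l$.
\end{abstract}
\maketitle
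\tableofcontents

\section{Introduction.}
Fix a prime $l$ and a totally real field $F$. Barnet-Lamb, Gee and Geraghty \cite{BLGG1,BLGG2} showed that a modular representation $\rhobar:G_F\to\GL_2(\Flbar)$ which is reducible at the places above $l$ has an ordinary modular lift, under three conditions: $l$ is odd, $\rhobar|_{G_{F(\zeta_l)}}$ is irreducible, and for $l=5$ the projective image is neither $\PGL_2(\F_5)$ nor $\PSL_2(\F_5)$.

Our first aim is to dispense with all three.

\begin{ithm}\label{A}
Let $l$ be any prime, and let $\rhobar:G_F\to\GL_2(\Flbar)$ be semisimple and totally odd. If $\rhobar$ is irreducible, assume that it is modular.

Then $\rhobar$ has a cuspidal modular lift of weight two, ordinary at every place $v|l$, if and only if $\rhobar|_{G_{F_v}}$ is reducible for every $v|l$.
\end{ithm}

(The ``only if'' direction is clear.) Our second aim is to obtain congruences of arbitrary depth, with no extension of the coefficients. Say that $\rhobar$ satisfies \emph{(TW)} if $\rhobar|_{G_{F(\zeta_l)}}$ is absolutely irreducible and, when $l=2$, the image of $\rhobar$ is not solvable. Let $\cO$ be the ring of integers of a finite extension of $\Q_l$, with uniformiser $\varpi$, and let $\eps$ be the cyclotomic character.

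\begin{ithm}\label{B}
Let $l$ be any prime, and let $\rho_n:G_F\to\GL_2(\cO/\varpi^n)$ be a representation whose reduction modulo $\varpi$ is modular and satisfies (TW). Assume that $\eps^{-1}\det\rho_n$ lifts to a totally even character $G_F\to\cO^\times$ of finite order, and that the image of each complex conjugation lifts to an involution of determinant $-1$ in $\GL_2(\cO)$.

Then there is a solvable totally real extension $L/F$, linearly disjoint from any given finite extension, such that $\rho_n|_{G_L}$ has a modular lift $G_L\to\GL_2(\cO)$ of weight two which is crystalline and ordinary at every place above $l$.
\end{ithm}

In particular, a Hilbert eigenform of weight two whose reduction satisfies (TW) becomes congruent modulo $l^n$ to an ordinary eigenform after a solvable base change.

Parts of Theorem \ref{A} beyond \cite{BLGG2} were already available. Khare and Thorne \cite{KT} constructed ordinary lifts in the exceptional case at $l=5$, where they need them only after base change, and proved a modularity lifting theorem for all odd $l$ under (TW). Emerton, Gee, Pan and Zhu \cite{EGPZ} construct Galois lifts over $F$ with prescribed local behaviour under (TW), leaving out the exceptional case. Together these give Theorem \ref{A} for odd $l$ and non-exceptional $\rhobar$ satisfying (TW). Dihedral representations yield to a familiar argument with forms of weight one (see \cite[Lemma 5.1.2]{Allen} for $l=2$), and Eisenstein congruences for odd $l$ appear in \cite{DT}. The principal missing case was $l=2$ with non-solvable image. There Kisin's lifting theorem \cite{Kis2} requires a modular lift that is ordinary at the correct places, a hypothesis still imposed in \cite{DP}. We remove it in Theorem \ref{2adic}. As for Theorem \ref{B}, representations modulo $\varpi^n$ are lifted without base change in \cite{KR,NP}, under hypotheses that exclude $l=2$ and the exceptional case.

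The method for $l=2$, in Section \ref{sec:two}, does not use the unitary groups of \cite{BLGG1}. We find a non-ordinary local deformation space whose special fibre contains a \emph{tr\`es ramifi\'ee} point. Patching puts this point in the support of the automorphic forms, and hence of those of tame level. Fontaine's ramification bound then forces the existence of a form that is Steinberg above $2$. The comparison of types through special fibres is in the spirit of \cite{GK,EGPZ}. In Section \ref{sec:higher} we prove Theorem \ref{B} by a variant of Ramakrishna's method in the relative form of \cite{FKP1}, with base change replacing the doubling argument. Section \ref{sec:five} treats the exceptional case, using the auxiliary places of \cite{KT}. Section \ref{sec:small} treats the dihedral and reducible cases.

We make no claim about a non-split reducible $\rhobar$, for which one would ask for a lattice realising a given extension class; see \cite{FKP2} for this question. Nor do we remove (TW) or the base change from Theorem \ref{B}.

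\subsection{Notation}
Galois representations are continuous, $\Frob_v$ is an arithmetic Frobenius, and $q_v$ is the size of the residue field at $v$. Put $E=\cO[1/l]$ and $k=\cO/\varpi$. Outside Section \ref{sec:higher} we enlarge $\cO$ freely. An $l$-adic representation is \emph{modular} if it is attached to a regular algebraic cuspidal automorphic representation of $\GL_2(\A_F)$, and $\rhobar$ is modular if it has a modular lift. We use local-global compatibility at all finite places; see \cite{Ski} for those above $l$.

For $v|l$, a representation of $G_{F_v}$ has \emph{weight two} if it is de Rham with the labelled Hodge--Tate weights of $\eps\oplus1$. Up to a twist by $\eps$ this is weight $0$ in \cite{BLGG2}. It is \emph{potentially Barsotti--Tate} if it is also potentially crystalline. It is \emph{ordinary} if it has the form $\smat{\eps\psi_1}{*}{0}{\psi_2}$ with $\psi_1,\psi_2$ of finite order on inertia. A representation of $G_F$ has weight two if it is totally odd, finitely ramified, and of weight two at all $v|l$. The letter $\mu$ always denotes a totally odd character with $\mu/\eps$ of finite order.

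A \emph{solvable extension} is a totally real field reached by a tower of cyclic extensions. One can prescribe its completions at finitely many finite places to be given Galois extensions, and make it linearly disjoint from a given finite extension \cite[Lemma 4.1.2]{CHT}. Modularity of an $l$-adic representation ascends and descends along a solvable extension over which it stays irreducible. Following \cite{KT}, we call $\rhobar$ \emph{exceptional} if $l=5$, its projective image is $\PGL_2(\F_5)$, and the field cut out by the projective representation contains $\zeta_5$.

\section{Deformation rings and quaternionic forms}

\subsection{}
Fix $\rhobar:G_F\to\GL_2(k)$ and a lift $\mu$ of its determinant. All liftings will have determinant $\mu$. For $v\nmid l$, possibly infinite, let $R_v$ be the maximal reduced $\cO$-flat quotient of the lifting ring of $\rhobar|_{G_{F_v}}$. For $v|l$, let $R_v$ be the reduced flat quotient whose $\Qlbar$-points are the lifts of weight two that become semistable over a fixed finite extension of $F_v$, taken as large as needed. Put
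\[m_v=\begin{cases}3+[F_v:\Q_l]&v|l,\\ 3&v\nmid l\infty,\\ 2&v|\infty.\end{cases}\]
Thus $\sum_{v\in S}m_v=3|S|$ whenever $S$ contains the places dividing $l\infty$. We use the following facts.
\begin{itemize}
\item[(L1)] If $R_v\ne0$, it is equidimensional of dimension $1+m_v$. For finite $v$ the inertial type is constant on each irreducible component. For $v|l$ the potentially crystalline points form a union of components, and this union has formally smooth generic fibre. See \cite[Theorems 3.3.4, 3.3.8]{Kis08}, \cite{BG} and \cite[\S3]{KW}.
\item[(L2)] On a potentially crystalline component, either all $\Qlbar$-points are ordinary or none is. If $\rhobar$ and $\epsbar$ are trivial on $G_{F_v}$ and $\mu=\eps$, the ordinary crystalline lifts form a single component. See \cite[\S2.5]{Kis1} and \cite[\S\S2.3--2.4]{Kis2}.
\end{itemize}
We take $\cO$ large enough that all components are geometrically irreducible. The components of a completed tensor product are then the products of components \cite[Lemma 3.3]{BLGHT}.

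\begin{lem}\label{local}
Let $\rhobar$ be modular, and reducible at each $v|l$. Then $\mu$ can be chosen so that $R_v\neq0$ for all $v\nmid l$, and so that for each $v|l$ there is an ordinary potentially Barsotti--Tate lift of $\rhobar|_{G_{F_v}}$.
\end{lem}
\begin{proof}
Let $\rho_0$ be a modular lift, with $\eps^{-w}\det\rho_0$ of finite order. Put $\mu=\langle\eps\rangle^{1-w}\det\rho_0$, where $\langle\eps\rangle$ is the projection of $\eps$ to $1+2l\Z_l$. At each $v\nmid l$, an unramified twist of $\rho_0$ is a lift with determinant $\mu$.

Now let $K=F_v$ with $v|l$. Let $\psi_2$ lift the quotient character of $\rhobar|_{G_K}$, with finite order on inertia, and put $\psi=\mu\eps^{-1}\psi_2^{-2}$. Let $c\in H^1(K,k(\epsbar\overline\psi))$ be the extension class. It is enough to arrange that $\psi\ne1$ and that $c$ lifts to $H^1(K,\cO(\eps\psi))$, since for $\psi\ne1$ every extension of $1$ by $\eps\psi$ is potentially crystalline. If $\overline\psi\ne1$, then $H^2(K,\cO(\eps\psi))=0$ and we are done.

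Suppose that $\overline\psi=1$. Let $a:G_K\to\Z_l$ be surjective on inertia, and let $b:G_K\to\Z_l$ be unramified and surjective. Choose $m\in\{0,1\}$ and $x\in\cO$ such that $\alpha=m\bar a+\bar x\bar b\in H^1(K,k)$ is non-zero and $\alpha\cup c=0$. Let $\zeta$ be a root of unity of $l$-power order with $|\zeta-1|>\sup|\psi-1|$. Dividing $\psi_2$ by a residually trivial square root of $\zeta^{ma}(1+(\zeta-1)x)^b$, we get
\[\psi\equiv1+(\zeta-1)\alpha\pmod{(\zeta-1)\varpi}.\]
By local duality, the annihilator of the image of $H^1(K,\cO(\eps\psi))$ in $H^1(K,k(1))$ is the image of $H^0(K,(E/\cO)(\psi^{-1}))$ in $H^1(K,k)$. This is $k\alpha$, so $c$ lifts.
\end{proof}

\subsection{}
We rely on two global theorems.

\begin{thm}[{\cite[Proposition 2.1.4, Theorem 4.2.1]{EGPZ}}]\label{EGPZ}
Let $\rhobar$ satisfy (TW). Take a finite set of finite places containing those above $l$ and those where $\rhobar$ or $\mu$ ramifies, and a component of $R_v$ at each of them. Let $R$ classify the deformations of determinant $\mu$ that lie on these components and are unramified at the other finite places. Then $\dim R\ge1$. If $\rhobar$ is not exceptional, $R$ is finite over $\cO$.
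\end{thm}

Whenever such an $R$ is finite over $\cO$, it therefore has a $\Qlbar$-point.

\begin{thm}\label{MLT}
Let $\rho$ have weight two and be potentially Barsotti--Tate at all $v|l$, and let $\rhobar$ satisfy (TW). Then $\rho$ is modular in each of the following cases.
\begin{enumerate}
\item $l$ is odd and $\rhobar$ is modular.
\item $l=2$, and $\rhobar$ has a modular lift which is potentially Barsotti--Tate at all $v|2$ and is ordinary at exactly the same places as $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \cite[Theorem 1.1]{KT}, given the standard fact that a modular $\rhobar$ arises in weight two \cite[\S2]{BDJ}. Part (2) is \cite[Theorem 3.3.5]{Kis2}.
\end{proof}

\subsection{}\label{forms}
Let $L$ be totally real, and let $D$ be a totally definite quaternion algebra over $L$, split above $l$. Let $U=\prod U_w$ be an open subgroup of the unit group of a fixed maximal order of $D\otimes\A_L^\infty$. Let $\chi:U\to\cO^\times$ be a character of $l$-power order, trivial on central elements. For $A=\cO$ or $k$, write $S_\chi(U,A)$ for the space of functions
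\[f:D^\times\backslash(D\otimes\A_L^\infty)^\times/(\A_L^\infty)^\times\to A,\qquad f(gu)=\chi(u)f(g)\quad(u\in U).\]
We omit $\chi$ when it is trivial. The groups $\Gamma_g=(U(\A_L^\infty)^\times\cap g^{-1}D^\times g)/L^\times$ are finite, of order dividing an integer $e_D$ independent of $g$ and $U$. If $\chi$ is trivial on all of them, for instance if it is the $e_D$-th power of another such character, then
\begin{equation}\label{cong}
S_\chi(U,\cO)/\varpi=S(U,k)=S(U,\cO)/\varpi
\end{equation}
as Hecke modules. By the Deligne--Serre lemma, every system of eigenvalues in $S(U,k)$ then lifts to $S_\chi(U,\cO)$. This way of changing the character is that of \cite{SW}.

Let $\rhobar:G_L\to\GL_2(k)$ be absolutely irreducible with determinant $\epsbar$, and let $\m$ be the corresponding maximal ideal of the algebra of unramified Hecke operators. By the Jacquet--Langlands correspondence, eigenforms in $S_\chi(U,\cO)_\m$ give modular lifts of $\rhobar$ of weight two and determinant $\eps$.

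\subsection{}\label{patch}
We recall the output of Taylor--Wiles--Kisin patching; see \cite[\S3]{Kis1} and \cite[\S\S7, 9]{KW}. Take $\mu=\eps$. Suppose that all $\Gamma_g$ have order prime to $l$, and that $M=S_\chi(U,\cO)_\m$ is non-zero. Let $S$ be a finite set of places containing those dividing $l\infty$, outside which $U$ is maximal and $\chi$ is trivial. At each $w\in S$ take a local lifting ring of dimension $1+m_w$ whose conditions hold for all eigenforms of level $U_w$ and character $\chi_w$. Let $R_\loc$ be the completed tensor product of these rings, with maximal ideal $\m_\loc$. Let $R$ be the associated global deformation ring. If $D$ ramifies outside $S$, we impose there the unframed Steinberg condition of Section \ref{sec:five}.

A Taylor--Wiles set $Q_n$ consists of further places $w$ with $q_w\equiv1\bmod l^n$ at which $\rhobar(\Frob_w)$ has distinct eigenvalues. Let $R_n^\square$ be the deformation ring with ramification allowed at $Q_n$ and with framings at $S$. Let $M_n^\square$ be the usual direct summand of $S_\chi(U_1(Q_n),\cO)_\m$, with the $4|S|-1$ framing variables adjoined. Suppose that $|Q_n|=h$ for all $n$, and that the $R_n^\square$ have a bounded number of generators. Let $S_\infty$ be a power series ring over $\cO$ in $h+4|S|-1$ variables, with augmentation ideal $\mathfrak a$.

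Patching gives a complete local Noetherian $R_\loc$-algebra $R_\infty$, a map $S_\infty\to R_\infty$, a surjection $R_\infty/\mathfrak a\to R$, and an $R_\infty$-module $M_\infty$ which is finite free over $S_\infty$ with $M_\infty/\mathfrak a=M$. For each $a$, the quotients of $R_\infty$ and $M_\infty$ by the $a$-th power of the maximal ideal are $R_\loc$-linear quotients of $R_n^\square$ and $M_n^\square$ for infinitely many $n$.

\begin{lem}\label{support}
Put $d=h+|S|-1$.
\begin{enumerate}
\item If $\dim R_\infty/\m_\loc\le d$, then the image in $\Spec R_\loc$ of the support of $M_\infty$ is a union of components. It contains the points given by eigenforms in $M$.
\item If each $R_n^\square$ is generated over $R_\loc$ by $d$ elements, then $R\otimes_{R_\loc}C$ is finite over $\cO$ for each of these components $\Spec C$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) there is a finite map $P=R_\loc[[x_1,\dots,x_d]]\to R_\infty$. The depth of $M_\infty$ over $P$ is at least $\dim S_\infty=h+4|S|=\dim P$. So its support is a union of components of $\Spec P$, which gives (1). In (2) we can take $P\to R_\infty$ surjective. Then $\Spec(R_\infty\otimes_{R_\loc}C)$ lies in the support of $M_\infty$. Since $M_\infty/(\mathfrak a,\varpi)$ has finite length, so does $(R_\infty\otimes_{R_\loc}C)/(\mathfrak a,\varpi)$.
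\end{proof}

\section{The non-solvable case for $l=2$}\label{sec:two}

\subsection{}
In this section $l=2$ and $\rhobar$ is modular with non-solvable image. These properties survive every solvable extension. Non-ordinary lifts are easy to find, and Steinberg lifts lead to ordinary ones.

\begin{lem}\label{types}
Let $L/F$ be a solvable extension of even degree over which $\det\rhobar$ is trivial, and let $P$ be a set of places of $L$ above $2$. If $P\neq\emptyset$, assume that $\rhobar|_{G_L}$ has a modular lift of weight two and determinant $\eps$ whose automorphic representation is an unramified twist of Steinberg at each $w|2$.

Then $\rhobar|_{G_L}$ has a modular lift which is potentially Barsotti--Tate at all $w|2$ and is ordinary exactly at the places in $P$.
\end{lem}
\begin{proof}
Let $D$ be unramified at all finite places. A modular lift $\rho_0$ gives a form on $D$ with values in a lattice in an algebraic representation. Its $2$-adic central character $\eps^{-1}\det\rho_0$ is trivial modulo $\varpi$. A small enough $U$ acts trivially on the lattice modulo $\varpi$, so $S(U,k)_\m\ne0$.

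For $w|2$ outside $P$, let $\pi$ be a uniformiser of $L_w$ and take $U_w=1+\pi^nM_2(\cO_{L_w})$ with $n$ large. Let $\Psi$ be an additive character trivial on $\cO_{L_w}$ but not on $\pi^{-1}\cO_{L_w}$, and set
\[\chi_w(1+X)=\Psi\bigl(e_D\pi^{-2n}\tr(\beta X)\bigr),\qquad\beta=\smat01\pi0 .\]
If $\chi_w$ occurred in a parabolic induction, then by the Iwasawa decomposition it would be trivial on $U_w\cap g\smat1*01g^{-1}$ for some $g\in\GL_2(\cO_{L_w})$. If $g$ has first column $(x,z)$, then
\[\tr\bigl(\beta g\smat0100g^{-1}\bigr)=(\pi x^2-z^2)/\det g\]
has valuation at most $1$. So this is impossible for large $n$, and every irreducible representation containing $\chi_w$ is supercuspidal.

For $w\in P$ take $U_w=U_0(w^n)$ and $\chi_w\smat abcd=\eta(a/d)$. Here $\eta$ is the $e_D$-th power of a character of $\cO_{L_w}^\times$ of $2$-power order, $\eta^2\ne1$, and $n$ is large. The Steinberg lift gives an eigenform in $S(U,\cO)_\m$ on which the Hecke operator attached to $\smat\pi001$ acts by $\pm1$, for each $w\in P$.

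By \eqref{cong} there is an eigenform in $S_\chi(U,\cO)_\m$ on which these operators act by units. At $w\notin P$ it is supercuspidal, so its Galois representation is potentially crystalline and not ordinary. At $w\in P$ the unit eigenvalue makes the Galois representation ordinary. Moreover the diagonal units act on a line in the Jacquet module by $\eta\otimes\eta^{-1}$. Since $\eta^2\neq1$, the local component is a principal series, and the Galois representation is potentially crystalline.
\end{proof}

\subsection{}
Let $K/\Q_2$ be finite, with uniformiser $\pi$ and absolute ramification index $e$.

\begin{lem}\label{gamma}
There is $\gamma\in G_K$ with $\gamma(\sqrt\pi)=-\sqrt\pi$ and with the following property. If $T$ is a stable $\Z_2$-lattice in a finite sum of representations of weight two that become crystalline over a tame extension, then $\gamma$ acts trivially on $T/2T$.
\end{lem}
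\begin{proof}
The different of $K(\sqrt\pi)/K$ has exponent $2e+1$, so its ramification break is $2e$. We may thus take $\gamma$ in the upper ramification group $G_K^{2e}$. If $K'/K$ is tame and $K'$ has absolute ramification index $e'$, then $G_K^{2e}=G_{K'}^{2e'}$. For a suitable such $K'$, the lattice $T$ is the Tate module of a $2$-divisible group over $\cO_{K'}$, by \cite[Corollary 2.2.6]{Kis06} and an isogeny. By \cite[Th\'eor\`eme A]{Fon}, the group $G_{K'}^u$ acts trivially on $T/2T$ for $u>2e'-1$.
\end{proof}

Let $\theta$ be a Lubin--Tate character of $\Q_2(i)$, viewed in $\cO^\times$. Call $K$ \emph{large} if it contains $i$ and $\theta\equiv\eps\equiv1\bmod4$ on $G_K$.

\begin{lem}\label{component}
Let $K$ be large, and consider liftings of determinant $\eps$ of the trivial representation $G_K\to\GL_2(k)$. There is a non-ordinary potentially Barsotti--Tate component $\cC$, of non-scalar inertial type, with a $k[[t]]$-point at which the upper right entry of the image of $\gamma$ is non-zero.
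\end{lem}
\begin{proof}
Let $\xi:G_K\to\{\pm1,\pm i\}$ be the Kummer character of $\pi^{1/4}$. Put $\theta_1=\theta\xi$ and $\theta_2=\eps\theta_1^{-1}$. Then $\theta_1\oplus\theta_2$ is potentially Barsotti--Tate of non-scalar type $\xi\oplus\xi^{-1}$. It is not ordinary, as neither character has finite order on inertia. Since $\theta_1-\theta_2\equiv\xi-\xi^{-1}\bmod4$, the function $(\theta_1-\theta_2)/2$ is integral, and its value at $\gamma$ is a unit. Consider the lifting
\[\begin{pmatrix}\theta_1&t(\theta_1-\theta_2)/2\\0&\theta_2\end{pmatrix}:G_K\to\GL_2(\cO[[t]]).\]
After inverting $2$ it is conjugate to $\theta_1\oplus\theta_2$. As $\cO[[t]]$ is a flat domain, the lifting factors through a potentially crystalline component $\cC$, which is non-ordinary by (L2). Its reduction modulo $\varpi$ is the required point.
\end{proof}

\subsection{}
We next verify the hypothesis of Lemma \ref{support}(1), by the twisting argument of Khare and Wintenberger.

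\begin{lem}\label{KWprimes}
In the setting of \S\ref{patch}, with $D$ unramified at all finite places, the sets $Q_n$ can be chosen so that $\dim R_\infty/\m_\loc\le h+|S|-1$.
\end{lem}
\begin{proof}
Put $B_n=R_n^\square/\m_\loc$, and let $A_n$ be the analogous ring with no condition on the global determinant. Let $G_n$ be the Galois group of the maximal abelian $2$-extension of $L$ unramified outside $Q_n$ and split at $S$. By \cite[Lemma 5.10]{KW} (see also \cite[\S3.2]{Kis2}), for large $n$ we can choose $Q_n$ of constant size $h$ so that $A_n$ has $2h+1$ generators over $k$ and
\[G_n/2^{n-2}G_n\cong(\Z/2^{n-2})^t,\qquad t=h+2-|S|.\]
Twisting by the universal character of $G_n$ gives a map $A_n\to B_n\otimes k[G_n]$. The target is generated by $G_n$ and the image of $A_n$, since the twist can be undone. Taking determinants shows that this image contains the squares in $G_n$. So the target is generated by $2^t$ elements as an $A_n$-module. For $a\le2^{n-2}$ it has the quotient $B_n/\m_{B_n}^a\otimes k[z_1,\dots,z_t]/(z_1,\dots,z_t)^a$, which is killed by $\m_{A_n}^{2a}$. Hence
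\[\len(B_n/\m_{B_n}^a)\binom{a+t-1}{t}\le2^t\binom{2a+2h}{2h+1}.\]
The Hilbert--Samuel function of $R_\infty/\m_\loc$ obeys the same bound for every $a$. Its degree is therefore at most $2h+1-t=h+|S|-1$.
\end{proof}

\begin{prop}\label{steinberg}
There are a solvable extension $L/F$ of even degree and a modular lift of $\rhobar|_{G_L}$, of weight two and determinant $\eps$, whose automorphic representation is an unramified twist of Steinberg at every $w|2$.
\end{prop}
\begin{proof}
Choose $L/F$ of even degree so that $\rhobar|_{G_L}$ has trivial determinant, is unramified away from $2\infty$, and is trivial at each $w|2$, and so that each $L_w$ with $w|2$ is large. Let $\gamma_w$ and $\cC_w$ be given by Lemmas \ref{gamma} and \ref{component}. It suffices to find a modular lift of weight two and determinant $\eps$ which is a twist of Steinberg at every $w|2$, since a further base change makes the twists unramified. Suppose that there is none.

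By Theorem \ref{EGPZ} there is a lift $\rho_1$ of determinant $\eps$, unramified away from $2\infty$, lying on every $\cC_w$. It is modular by Theorem \ref{MLT}(2) and the case $P=\emptyset$ of Lemma \ref{types}. Let $D$ be unramified at all finite places, and let $S$ be the set of places dividing $2\infty$. Take $U$ maximal away from $2$ and a principal congruence subgroup at each $w|2$. We take it so small that $\rho_1$ occurs in $S(U,\cO)_\m$, and that the image of $U_w$ in $\PGL_2(L_w)$ is torsion-free for $w|2$. Then all $\Gamma_g$ are trivial.

Patch with the local rings $R_w$ and the sets of Lemma \ref{KWprimes}. For $w|2$, any component of $R_w$ through $\rho_1$ has non-scalar type. It is thus potentially crystalline, and equals $\cC_w$ by the smoothness in (L1). By Lemma \ref{support}(1), the image of the support of $M_\infty$ contains a component of $R_\loc$ whose factors above $2$ are the $\cC_w$.

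Let $b_w\in R_w$ be the upper right entry of the universal lifting at $\gamma_w$, and put $b=\prod_{w|2}b_w$. Take the points of Lemma \ref{component} above $2$ and the closed points at infinity. This gives a $k[[t]]$-point of our component at which $b\ne0$. Therefore
\begin{equation}\label{notnil}
b\text{ does not act nilpotently on }M_\infty/\varpi.
\end{equation}

Now fix $n$. Let $U'$ be obtained from $U_1(Q_n)$ by replacing the factor at each $w|2$ with the principal congruence subgroup of level $w$. Let $\T$ be the Hecke algebra of $S(U',\cO)_\m$. It is reduced and $\cO$-flat, and carries a deformation of $\rhobar|_{G_L}$. Let $\T/I_w$ be its flat quotient corresponding to the eigenforms that are not twists of Steinberg at $w$. Our supposition gives $\bigcap_{w|2}I_w=0$.

The eigenforms of $\T/I_w$ have depth zero at $w$, so their Galois representations become crystalline over a tame extension of $L_w$. Lemma \ref{gamma}, applied to the lattice $(\T/I_w)^2$, shows that $\gamma_w$ acts trivially modulo $(2,I_w)$. After adjoining the framing variables we thus have $b_w\in(2,I_w)$ for each $w$, and so $b\in(2)$. Hence $b$ kills $S(U',k)_\m^\square$.

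The finite $2$-group $H=U'/U_1(Q_n)$ does not depend on $n$. It acts on $N=S(U_1(Q_n),k)_\m$, with $N^H=S(U',k)_\m$. Let $J$ be the augmentation ideal of $k[H]$. Then $J^{|H|}=0$, and there are Hecke-equivariant injections
\[N[J^{i+1}]/N[J^i]\hookrightarrow\Hom_k(J^i/J^{i+1},N^H).\]
So $b^{|H|}$ kills $N^\square$, and with it the summand $M_n^\square/\varpi$. As the exponent is independent of $n$, it kills $M_\infty/\varpi$ too. This contradicts \eqref{notnil}.
\end{proof}

\begin{thm}\label{2adic}
Let $\rho:G_F\to\GL_2(\overline\Q_2)$ have weight two and be potentially Barsotti--Tate at all $v|2$. If $\rhobar$ is modular and has non-solvable image, then $\rho$ is modular.
\end{thm}
\begin{proof}
Take $L$ as in Proposition \ref{steinberg}, and apply Lemma \ref{types} with $P$ the set of places where $\rho|_{G_L}$ is ordinary. Theorem \ref{MLT}(2) shows that $\rho|_{G_L}$ is modular, and solvable descent finishes the proof.
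\end{proof}

\section{Congruences modulo powers of $l$}\label{sec:higher}

\subsection{}\label{charts}
In this section $l$ is arbitrary and $\cO$ is fixed. Let $r:G_{F_v}\to\GL_2(\cO)$ have determinant $\mu$. Consider a representation
\[G_{F_v}\to\GL_2(\cO[[t_1,\dots,t_{m_v}]])\]
of determinant $\mu$ which equals $r$ at $t=0$. Differentiating at $0$ gives a map $d:\cO^{m_v}\to Z^1(G_{F_v},\ad^0r)$. Let $Z$ be the saturation of its image. We call the representation a \emph{chart centred at $r$} if $d$ is injective and $Z$ contains the coboundaries. Its \emph{defect} is the least $\delta$ with $\varpi^\delta Z\subset\operatorname{im}d$. Conjugation by $\GL_2(\cO)$ does not change the defect. We use three kinds of chart.
\begin{itemize}
\item If $v|l$ and $\mu=\eps$ on $G_{F_v}$, then $\eps\oplus1$ is a smooth $E$-point of the generic fibre of the crystalline lifting ring, by (L1). A small polydisc around it gives a chart. By (L2), all its $\cO$-points are crystalline and ordinary.
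\item If $v\nmid l$ is finite, $\mu=\eps$ on $G_{F_v}$, and $x\in\cO$, the \emph{Steinberg chart} is the conjugate by $\smat10{t_3}1$ of
\[\Frob_v\mapsto\begin{pmatrix}q_v&x+t_1\\0&1\end{pmatrix},\qquad\tau\mapsto\begin{pmatrix}1&t_2\\0&1\end{pmatrix},\]
where $\tau$ generates tame inertia. Its defect is at most the $\varpi$-adic valuation of $q_v-1$.
\item An involution of determinant $-1$ is conjugate in $\GL_2(\cO)$ to some $\smat{-1}x01$. The same formula, with $q_v$ replaced by $-1$ and $\tau$ omitted, gives a chart at a real place.
\end{itemize}

\begin{prop}\label{lifting}
Let $\rho_n:G_F\to\GL_2(\cO/\varpi^n)$ have determinant $\mu\bmod\varpi^n$, and let its reduction $\rhobar$ satisfy (TW). Let $S$ be a finite set of places containing those dividing $l\infty$. For each $v\in S$, assume that $(\rhobar\times\epsbar)(G_{F_v})$ is cyclic, and fix a chart centred at a lift $r_v$ of $\rho_n|_{G_{F_v}}$.

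Then there are a solvable extension $L/F$, split at $S$ and linearly disjoint from any given finite extension, and a finitely ramified lift $\rho:G_L\to\GL_2(\cO)$ of $\rho_n|_{G_L}$ with determinant $\mu$, whose restriction at each place above $v\in S$ is conjugate to an $\cO$-point of the chart at $v$.
\end{prop}
\begin{proof}
Let $s\ge n$ be a large integer and put $N=2s$. We call a quantity \emph{bounded}, and write $O(1)$, if it is bounded in terms of $\cO$, $n$ and the given charts alone. Each extension below is taken linearly disjoint from the given extension and from all fields already mentioned. Let $\Delta$ be the kernel of $\SL_2(\cO)\to\SL_2(\cO/\varpi^n)$. For a field $L$, let $L^+$ be the extension of $L(\zeta_{l^N})$ cut out by $\mu/\eps$.

\smallskip\emph{Step 1: lifting modulo $\varpi^N$.}
For $n\le j\le N$ we construct a solvable extension $L$, split at $S$, and a lift $\rho_j$ of $\rho_n|_{G_L}$ modulo $\varpi^j$ with determinant $\mu$, such that:
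\begin{itemize}
\item[(a)] at each place above $v\in S$, it is the reduction of a $\GL_2(\cO)$-conjugate of $r_v$;
\item[(b)] $\rho_j(G_{L^+})$ contains the image of $\Delta$.
\end{itemize}
There is nothing to do for $j=n$. Given $\rho_j$, put $W=\ad^0\rhobar$, with Tate dual $W^*$. The obstruction in $H^2(L,W)$ to lifting $\rho_j$ vanishes locally above $S$, by (a), and at almost all other places. After a solvable extension split above $S$, it vanishes locally everywhere.

Take a further such extension $L'/L$ of degree divisible by $l$. By Poitou--Tate duality, restriction on the locally trivial classes in $H^2(L,W)$ is dual to corestriction on the locally trivial classes in $H^1(L',W^*)$. By the Chebotarev theorem the latter classes are inflated from $\Gal(L'(W^*)/L')=\Gal(L(W^*)/L)$. So they are restrictions from $L$, and their corestrictions vanish. Replacing $L$ by $L'$, we obtain a lift $\rho_{j+1}$.

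Let $T$ be a finite set of places with cyclic decomposition groups in $\Gal(L(W^*)/L)$. A class in $H^1(L,W^*)$ which is locally trivial outside $T$ is inflated from this group and vanishes on its cyclic subgroups. It is therefore locally trivial on $T$ as well. By Poitou--Tate duality, $H^1(L,W)\to\bigoplus_{w\in T}H^1(L_w,W)$ is surjective. Let $T$ consist of the places above $S$ together with $|W|$ places split completely in $L^+(\rho_j)$. We can then modify $\rho_{j+1}$ so that (a) holds, and so that Frobenius elements at the extra places run through $1+\varpi^jW$. This gives (b).

After a last extension, $\rho_N$ and $\mu$ are unramified outside the places above $S$. We write $S$ again for this set, and conjugate the charts so that their centres lift the restrictions of $\rho_N$. Their defects remain bounded.

\smallskip\emph{Step 2: auxiliary places.}
Put $L_N=L^+(\rho_N)$ and fix a complex conjugation $c$. Write $\rho_N(c)$ as the reduction of $g\smat{-1}x01g^{-1}$. Call $w\notin S$ \emph{auxiliary} if $\Frob_w=c$ in $\Gal(L_N/L)$. Then $q_w\equiv-1\bmod l^N$, so the conjugate by $g$ of the Steinberg chart is centred at a lift of $\rho_N|_{G_{L_w}}$. Let $\delta=O(1)$ bound the defects of these charts and of those at $S$.

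Let $Q$ be a finite set of auxiliary places. For $j\le s$, put $V_j=\ad^0\rho_N\otimes\cO/\varpi^j$ and $V_j^*=\Hom_\cO(V_j,\cO/\varpi^j)(1)$. For $w\in S\cup Q$, let $\cL_{w,j}\subset H^1(L_w,V_j)$ be the image of the module $Z$ of the chart. Since $Z$ is saturated and contains the coboundaries,
\begin{equation}\label{length}
\len\cL_{w,j}-\len H^0(L_w,V_j)=(m_w-3)j.
\end{equation}
Let $\Sel_j$ be the Selmer group defined by these conditions and by the unramified condition elsewhere, and let $\Sel_j^*$ be the dual Selmer group. We claim that, for $s$ large, $Q$ can be chosen so that
\begin{equation}\label{killed}
\varpi^{s-\delta-1}\Sel_s=0.
\end{equation}
Choose $Q$ to minimise the length of $\Sel_s$, and suppose that some $\phi\in\Sel_s$ is not killed by $\varpi^{s-\delta-1}$. We shall find one more auxiliary place that lowers the length.

The $\Q_l$-Lie algebra of $\Delta$ is semisimple. By Lazard's comparison theorem \cite{Laz} and Whitehead's lemmas, the groups $H^i(\Delta,-)$, $i\le2$, are finite for the lattice $\mathfrak{sl}_2(\cO)$ and for its dual. So $H^0$ and $H^1$ of $\Delta$ on $V_j$ and $V_j^*$ have bounded length. By (b), the image of $\Delta$ is a normal subgroup of $\Gal(L_N/L)$. Hence $H^0(L,V_j)$ has bounded length. Also, by inflation-restriction, restriction to $G_{L_N}$ has kernel of bounded exponent on $H^1(L,V_s)$ and on $H^1(L,V_s^*)$.

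We first produce a dual class of large order. By \eqref{length} and the Greenberg--Wiles formula, $\len\Sel_j-\len\Sel_j^*$ is bounded. The map $\Sel_j\to\Sel_s[\varpi^j]$ has kernel of bounded length, so the existence of $\phi$ gives
\[\len\Sel_s-\len\Sel_j\ge s-j-O(1).\]
By (TW) we have $H^0(L,V_1^*)=0$; for $l=2$ see \cite[Lemma 4.3]{KW}. Since $\cL_{w,s}$ surjects onto $\cL_{w,j}$, it follows that $\Sel_j^*=\Sel_s^*[\varpi^j]$. Thus $\Sel_s^*/\Sel_s^*[\varpi^j]$ has length at least $s-j-O(1)$. So there is $\phi^*\in\Sel_s^*$ generating a submodule of length $s-O(1)$.

Put $X_0=g\smat0100g^{-1}$, and define $c$-invariant linear forms on $V_s$ and $V_s^*$ by
\[\lambda(X)=\tr(X\rho_N(c)),\qquad\lambda^*(Y)=Y(X_0).\]
Their images in $\cO/\varpi^s$ have bounded colength. The $\cO$-span of $\phi(G_{L_N})$ is stable under $\Delta$ and contains a cyclic module of length $s-O(1)$. The $\cO$-algebra generated by $\Delta$ has finite index in $\operatorname{End}_\cO(\mathfrak{sl}_2(\cO))$, so this span contains $\varpi^{O(1)}V_s$. The same holds for $\phi^*$. For a suitable bounded $C$, the homomorphisms $\lambda\circ\phi$ and $\lambda^*\circ\phi^*$ on $G_{L_N}$ are therefore both non-zero modulo $\varpi^C$. A group is not the union of two proper subgroups, so both are non-zero modulo $\varpi^C$ at some $\sigma\in G_{L_N}$.

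Since $c^2=1$, the elements $\lambda(\phi(c))$ and $\lambda^*(\phi^*(c))$ are killed by $2$. For large $s$ it follows that $\lambda(\phi(c\sigma))$ and $\lambda^*(\phi^*(c\sigma))$ have bounded valuation. By the Chebotarev theorem there is an auxiliary place $w\notin Q$ whose Frobenius agrees with $c\sigma$ on the extension of $L_N$ cut out by the two cocycles.

Let $\Sel_s'$ be the Selmer group for $Q\cup\{w\}$, and let $H\subset\Sel_s\cap\Sel_s'$ consist of the classes that are trivial at $w$. The class $\phi$ shows that $\len(\Sel_s/H)\ge s-O(1)$. By global reciprocity, $\Sel_s'/H$ embeds in the annihilator of $\phi^*$ in $\cL_{w,s}$. By \eqref{length}, $\cL_{w,s}$ has length $s+O(1)$. It contains a class sending $\tau$ to $X_0$, whose pairing with the unramified class $\phi^*$ is a unit times $\lambda^*(\phi^*(\Frob_w))$. So the annihilator has bounded length. For large $s$ we get $\len\Sel_s'<\len\Sel_s$, a contradiction. This proves \eqref{killed}.

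\smallskip\emph{Step 3: lifting to $\cO$.}
Put $T=S\cup Q$. Let $R$ classify the deformations of $\rhobar|_{G_L}$ of determinant $\mu$ unramified outside $T$. Choose a universal lifting over $R$ that specialises to $\rho_N$. Let $R_T$ be the completed tensor product of the unrestricted local lifting rings of determinant $\mu$ at $T$. As $H^0(L,V_1^*)=0$, the framed version of $R$ has a presentation
\[R_T[[x_1,\dots,x_{r+|T|-1}]]/(f_1,\dots,f_r);\]
see \cite[Proposition 4.1.5]{Kis07} and \cite[\S4]{KW}. The ring $R$ is its quotient by the $4|T|-1$ framing variables. Let $A$ be the base change of $R$ along the map from $R_T$ to the power series ring in the $3|T|$ variables of the charts. Counting variables and relations gives
\[A=\cO[[z_1,\dots,z_m]]/(\Phi_1,\dots,\Phi_m).\]
The representation $\rho_N$ and the centres of the charts give $z^0\in(\varpi\cO)^m$ with $\Phi(z^0)\equiv0\bmod\varpi^{2s}$.

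Let $J$ be the Jacobian matrix of $\Phi$ at $z^0$. Its kernel modulo $\varpi^s$ is the module of $\cO$-derivations $A\to\cO/\varpi^s$ at this point. Such a derivation gives a cocycle whose restriction at each $w\in T$ lies in the image of $d$, and hence a class in $\Sel_s$. By \eqref{killed}, after multiplication by $\varpi^{s-\delta-1}$ the derivation vanishes on $R$. Its values on the chart variables then lie in the kernel of $d$ modulo $\varpi^s$, which is killed by $\varpi^\delta$. So $\varpi^{s-1}$ kills the kernel of $J$ modulo $\varpi^s$. By the theory of elementary divisors, $J$ is invertible over $E$ and $\varpi^{s-1}J^{-1}$ is integral.

Write $\Phi(z^0+\varpi^sy)=\varpi^sJy+\varpi^{2s}\Theta(y)$, where $\Theta$ is a tuple of integral convergent power series. The map $y\mapsto-\varpi^sJ^{-1}\Theta(y)$ is a contraction of $\cO^m$. Its fixed point gives an $\cO$-point of $A$ congruent to $z^0$ modulo $\varpi^s$, and this is the required $\rho$.
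\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By hypothesis $\det\rho_n$ has a lift $\mu$. We take all extensions linearly disjoint from the given one and from $F(\rhobar,\zeta_l)$. After a solvable extension, $\rho_n$, $\eps\bmod\varpi^n$ and $\mu/\eps$ are trivial at each place above $l$. Apply Proposition \ref{lifting} with $S$ the set of places dividing $l\infty$, using the first and third charts of \S\ref{charts}. The resulting lift has weight two and is crystalline and ordinary above $l$. It is modular by Theorem \ref{MLT}(1) if $l$ is odd, and by Theorem \ref{2adic} if $l=2$.
\end{proof}

\section{The exceptional case}\label{sec:five}

\subsection{}
Theorem \ref{EGPZ} provides no lift when $\rhobar$ is exceptional. We construct one by allowing a single additional Steinberg place.

\begin{prop}\label{five}
Let $l=5$, and let $\rhobar$ be modular, exceptional, and reducible at each $v|5$. Then $\rhobar$ has a lift of weight two which is ordinary and potentially Barsotti--Tate at each $v|5$.
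\end{prop}
\begin{proof}
Choose $\mu$ as in Lemma \ref{local}. The image under $\rhobar$ of the commutator subgroup of $G_F$ contains a non-trivial unipotent element. So there is a place $v_0\nmid5$ such that $q_{v_0}\equiv1\bmod5$, $\mu=\eps$ on $G_{F_{v_0}}$, and $\rhobar$ is unramified at $v_0$ with $\rhobar(\Frob_{v_0})=\smat1101$ in a suitable basis.

The Steinberg chart with $x=1$ has injective differential modulo $\varpi$. It is therefore a formally smooth component of $R_{v_0}$, and it classifies the liftings conjugate to $\smat\eps*01$. We call this the \emph{Steinberg condition}. Its tangent space $\cL$ is a ramified line in the two-dimensional space $H^1(F_{v_0},\ad^0\rhobar)$. Hence
\begin{equation}\label{transverse}
\dim\cL=\dim H^0(F_{v_0},\ad^0\rhobar),\qquad\cL^\perp\cap H^1_{\mathrm{ur}}(F_{v_0},\ad^0\rhobar(1))=0.
\end{equation}
Let $R_F$ be the ring of Theorem \ref{EGPZ} for ordinary potentially crystalline components above $5$, the Steinberg condition at $v_0$, and any components at the other places where $\rhobar$ or $\mu$ ramifies. It suffices to prove that $R_F$ is finite over $\cO$.

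All extensions below are split at $v_0$, and $\rhobar$ remains exceptional over them \cite[Lemma 3.1]{KT}. First pass to a solvable extension over which $\mu=\eps$, and over which $\rhobar$ and $\epsbar$ are trivial above $5$. Apply Proposition \ref{lifting} with $n=1$, using the three kinds of chart at the places above $5$, $v_0$ and $\infty$. We get a lift $\rho$ over a solvable extension, crystalline and ordinary above $5$ and satisfying the Steinberg condition above $v_0$. It is modular by Theorem \ref{MLT}(1). Its automorphic representation is generic, so it is Steinberg above $v_0$.

Now choose a further solvable extension $L$, with $[L:F]$ even, and a finite set $\Sigma$ of its places prime to $5v_0$, so that the following hold.
\begin{itemize}
\item For $w\in\Sigma$ we have $q_w\equiv1\bmod5$, and $\rhobar$ is trivial on $G_{L_w}$.
\item The restrictions to $G_L$ of $\rho$ and of the universal deformation over $R_F$ are unramified outside $\Sigma$ and $5v_0\infty$. At $\Sigma$, inertia acts with characteristic polynomial $(X-1)^2$.
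\item The components chosen above $5$ become crystalline over $L$.
\end{itemize}
For characters $\chi_w$ of the residue field units at $w\in\Sigma$, of order dividing $5$, let $R^\chi$ classify the following deformations of $\rhobar|_{G_L}$. They have determinant $\eps$, lie on the ordinary crystalline component above $5$, and satisfy the Steinberg condition above $v_0$. At $w\in\Sigma$ inertia has characteristic polynomial $(X-\chi_w)(X-\chi_w^{-1})$, and they are unramified at all other finite places. Restriction gives a map $R^1\to R_F$, which is finite \cite[Lemma 1.2.3]{BLGGT}, and $R^1/\varpi=R^\chi/\varpi$. So, as in \cite{Tay}, it is enough to show that $R^\chi$ is finite over $\cO$ when every $\chi_w$ has order $5$. The local rings at $\Sigma$ are then geometrically irreducible of dimension $4$, with generic point of characteristic zero (\cite[Proposition 3.1]{Tay}; see \cite[\S3]{Gee} for fixed determinant).

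Let $D$ be ramified exactly at the places of $L$ dividing $v_0\infty$. An element of order $5$ in $D^\times/L^\times$ would give an embedding of $L(\zeta_5)$ in $D$. This is impossible, because the places above $v_0$ split in $L(\zeta_5)$. So all $\Gamma_g$ have order prime to $5$. Take $U_w=U_0(w)$ with character $\chi_w(a/d)$ for $w\in\Sigma$, and $U$ maximal elsewhere. The lift $\rho$ gives an eigenform in $S(U,\cO)_\m$ with unit $T_w$-eigenvalues for $w|5$. By \eqref{cong} there is such an eigenform in $S_\chi(U,\cO)_\m$, and it is ordinary above $5$.

We patch with $S$ the union of $\Sigma$ and the places dividing $5\infty$, using the full crystalline lifting rings above $5$. By (L1) and (L2), the only component of $R_\loc$ through our eigenform is the one defining $R^\chi$. By Lemma \ref{support}(2), it remains to find Taylor--Wiles sets for which $R_n^\square$ has $h+|S|-1$ generators over $R_\loc$. By the first part of \eqref{transverse}, the places above $v_0$ contribute nothing to the usual count. The standard construction \cite[Proposition 3.2.5]{Kis1} thus provides these sets, as long as no non-zero dual Selmer class vanishes on $G_{L_n}$, where $L_n=L(\ad\rhobar,\zeta_{5^n})$.

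We check this as in \cite{KT}. Such a class is inflated from $\Gal(L_n/L)$. The subgroup $\Gal(L_n/L_1)$ is central and $H^0(L,\ad^0\rhobar(1))=0$, so the class is inflated from $\Gal(L_1/L)\cong\PGL_2(\F_5)$. For $w|v_0$, the element $\Frob_w$ generates a Sylow $5$-subgroup of this group. A non-zero inflated class is therefore non-zero and unramified at $w$. By \eqref{transverse} it does not lie in the dual Selmer group.
\end{proof}

\section{The dihedral and reducible cases}\label{sec:small}

\subsection{}
In the remaining cases we construct ordinary forms directly, and then change their weight with the following result.

\begin{lem}\label{hida}
Suppose that $\rhobar$ is the semisimplified reduction of the Galois representation of a cuspidal Hilbert eigenform of parallel weight at least $1$ and level $U_1(\n)$, where $l|\n$. Suppose that its $U_v$-eigenvalue is a unit for each $v|l$. Then every twist of $\rhobar$ has a modular lift of weight two which is ordinary at all $v|l$.
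\end{lem}
\begin{proof}
By \cite[Theorem 3]{Wil}, the associated stabilised newform lies in an ordinary $\Lambda$-adic family of cusp forms. A specialisation of weight two has ordinary Galois representation \cite[Theorem 2]{Wil}. If the reduction of a chosen lattice is a non-split extension, conjugation by $\operatorname{diag}(\varpi^{1/2},1)$ splits it. Twists are handled by Teichm\"uller lifts.
\end{proof}

\begin{prop}\label{dihedral}
Theorem \ref{A} holds if $\rhobar$ is irreducible and induced from a character $\overline\theta$ of a quadratic extension $M/F$.
\end{prop}
\begin{proof}
Assume that $\rhobar$ is reducible at each $v|l$. Let $\theta$ be the Teichm\"uller lift of $\overline\theta$. If $l$ is odd, $\Ind\theta$ is totally odd. If $l=2$, we make it so by multiplying $\theta$ by a quadratic character which is trivial above $2$ and has opposite signs at each pair of conjugate real places of $M$. Such a character exists by weak approximation.

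The representation $\Ind\theta$ is a sum of two characters at each $v|l$. This is clear if $v$ splits in $M$. Otherwise the reducibility of $\rhobar|_{G_{F_v}}$ says that $\overline\theta|_{G_{M_v}}$ equals its conjugate, and then so does $\theta|_{G_{M_v}}$. After twisting by a character of finite order \cite[Lemma 4.1.1]{CHT}, one of the two characters is unramified at each $v|l$. Automorphic induction gives a cuspidal newform of weight one. It has a stabilisation whose $U_v$-eigenvalues for $v|l$ are roots of unity, so Lemma \ref{hida} applies.
\end{proof}

\begin{prop}\label{reducible}
Theorem \ref{A} holds if $\rhobar$ is reducible.
\end{prop}
\begin{proof}
After twisting, $\rhobar=\overline\psi\epsbar^7\oplus1$, where the Teichm\"uller lift $\psi$ of $\overline\psi$ is totally even. Choose a totally even quadratic character $\eta$ which ramifies at some place not dividing $l$ where $\psi$ is unramified. Let $\n$ be divisible by $l$ and by the conductors of $\psi$ and $\eta$.

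Identify $\mathbb C$ with $\Qlbar$. We regard holomorphic Hilbert modular forms as functions on $\GL_2(\A_F)$ with unitary central character. The constant term of such a form is described by a function on $\GL_2(\A_F^\infty)$, and this description respects products. For totally even $\psi_1,\psi_2$ of finite order and even $\kappa\ge4$, let $I_\kappa(\psi_1,\psi_2)$ be the space of smooth functions $c$ on $\GL_2(\A_F^\infty)$ with
\[c\bigl(\smat ab0dg\bigr)=\psi_1(a)\psi_2(d)|a/d|^{\kappa/2}c(g).\]
Each such $c$ is the constant term of an absolutely convergent holomorphic Eisenstein series of weight $\kappa$, which depends equivariantly on $c$.

Let $B$ be the group of matrices $\smat yx01\in\GL_2(\A_F^\infty)$ with $y$ a unit above $l$. For a form $G$, let $\|G\|$ be the supremum of the $l$-adic absolute values of the Fourier coefficients of the classical forms that $G$ defines at the points of $B$. Only finitely many double cosets matter, and Fourier coefficients have bounded denominators \cite{Shi}. So $\|G\|$ is finite. This norm is submultiplicative and invariant under right translation by $B$.

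Let $\mathcal E$ be the Eisenstein eigenform of weight $8$ with
\[a(\mathfrak b,\mathcal E)=\sum_{\mathfrak d|\mathfrak b,\ (\mathfrak d,\n)=1}\psi(\mathfrak d)(\mathrm N\mathfrak d)^7.\]
Its $U_v$-eigenvalue is $1$ for $v|l$. Its constant term $c$ lies in some $I_8(\psi_1,\psi_2)$, with $\psi_1$ and $\psi_2$ powers of $\psi$. Choose a nowhere vanishing $c_2\in I_4(\eta,1)$, spherical away from $\n$. This is possible because each $\mathbb P^1(F_v)$ is totally disconnected. Put $c_1=c/c_2\in I_4(\psi_1\eta,\psi_2)$, and let $G_1,G_2$ be the Eisenstein series of weight $4$ with constant terms $c_1,c_2$.

Take a prime $\mathfrak r\nmid\n$ with $\psi(\mathfrak r)=1$ and $\eta(\mathfrak r)=-1$, whose norm $q$ is $l$-adically close to $1$. Such primes exist by the choice of $\eta$. Let $V$ be right translation by $\smat{\pi^{-1}}001$, where $\pi$ is a uniformiser at $\mathfrak r$. Both $c$ and $c_2$ are spherical at $\mathfrak r$. On the two Borel--Iwahori double cosets at $\mathfrak r$ we therefore have, respectively,
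\[(Vc,Vc_2)=(q^4c,\,-q^2c_2)\qquad\text{and}\qquad(Vc,Vc_2)=(q^{-4}c,\,q^{-2}c_2).\]
On both, $c-Vc=(q^2-q^{-2})\,c_1\cdot Vc_2$. Let $H$ be the average of $G_1\cdot VG_2$ over the matrices $\smat yx01\in\prod_{v|\n}\GL_2(\cO_{F_v})$. These fix $\mathcal E-V\mathcal E$, so
\[f=\mathcal E-V\mathcal E-(q^2-q^{-2})H\]
is a cusp form. It has the central character of $\mathcal E$ and level $U_1(\n^a)\cap U_0(\mathfrak r)$, with $a$ independent of $\mathfrak r$. The average is over a finite group independent of $\mathfrak r$, so $\|H\|$ is bounded independently of $\mathfrak r$.

For $q$ close enough to $1$, the form $f$ thus has integral coefficients, and
\[a(\mathfrak b,f)\equiv a(\mathfrak b,\mathcal E)-a(\mathfrak b/\mathfrak r,\mathcal E)\]
modulo the maximal ideal. Its reduction is a non-zero eigenvector for the Hecke operators away from $\mathfrak r$, with the eigenvalues of $\mathcal E$. The Deligne--Serre lemma gives a cuspidal eigenform to which Lemma \ref{hida} applies.
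\end{proof}

It remains to put the cases together.

\begin{thm}
Let $l$ be any prime, let $F$ be totally real, and let $\rhobar:G_F\to\GL_2(\Flbar)$ be semisimple and totally odd, and modular if it is irreducible.

Then $\rhobar$ has a cuspidal modular lift of weight two, ordinary at every place $v|l$, if and only if $\rhobar|_{G_{F_v}}$ is reducible for every $v|l$.
\end{thm}
\begin{proof}
An ordinary lift is reducible at each $v|l$, so the condition is necessary. Assume that it holds. If $\rhobar$ is reducible, use Proposition \ref{reducible}. If $\rhobar$ is irreducible but fails (TW), it is induced from a quadratic extension: by Clifford theory if $l$ is odd, and by Dickson's classification if $l=2$. Then Proposition \ref{dihedral} applies.

If $\rhobar$ satisfies (TW), it has a lift of weight two which is ordinary and potentially Barsotti--Tate at all $v|l$. This follows from Lemma \ref{local}, (L2) and Theorem \ref{EGPZ} if $\rhobar$ is not exceptional, and from Proposition \ref{five} if it is. The lift is modular by Theorem \ref{MLT}(1) if $l$ is odd, and by Theorem \ref{2adic} if $l=2$.
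\end{proof}

\end{document}
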